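# Nash, Conley, and Turing: Characterization and Undecidability in Game Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which games have dynamics whose long-run behavior is exactly their set of Nash equilibria? Milionis, Papadimitriou, Piliouras and Spendlove found a game with no such dynamics, and showed that nondegenerate games always have them. We answer the question for all two-player games, in continuous and in discrete time: such dynamics exist if and only if the set of equilibria is contractible or disconnected. We then show that no algorithm can tell whether a given game has such dynamics. Even when they exist, they may be slower than any computable bound. For every computable function $f$, there are games with $s$ strategies in which convergence is possible, but every $L$-Lipschitz dynamics that rests at the equilibria needs time $f(s)/L$ to bring all starting points to a $1/25$-equilibrium. For $\epsilon$-Nash equilibria, with any fixed $0<\epsilon\le 1/25$, both negative results persist on open sets of games. No complexity assumption is used.

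## 1 Introduction

The standard argument for the Nash equilibrium is that repeated play will settle there. To test this argument, one models the players' behavior as a *dynamics*: a continuous, deterministic rule $\varphi$ giving the profile $\varphi(t,z)$ reached at time $t$ from the mixed profile $z$. By Conley's theory [8], the long-run behavior of $\varphi$ is described by its chain recurrent set $CR(\varphi)$.

Milionis, Papadimitriou, Piliouras and Spendlove [17] say that $\varphi$ is of *Type III* for a game $g$ if $CR(\varphi)$ equals the set $NE(g)$ of Nash equilibria. They proved that a $3\times3$ game of Kohlberg and Mertens [15], whose equilibria form a circle, has no Type III dynamics. They also showed that every nondegenerate game has one.

This leaves the basic question open: *which games have dynamics that converge to their Nash equilibria, and can we recognize them?*

**Main Result (informal):** *A two-player game has Type III dynamics if and only if its set of equilibria is contractible or disconnected. This property is undecidable. Among the games that have it, the time needed to converge exceeds every computable function of the size of the game.*

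One consequence is that the theory is incomplete in Gödel's sense. If ZFC is consistent, there is a game with payoffs in $\{0,1\}$ for which the impossibility theorem is true but cannot be proved in ZFC.

**Why should a second component help?** If $NE(g)$ is connected, Type III dynamics must make it a global attractor, and this forces it to be contractible. With two or more components, some equilibria may be unstable. We show that a single unstable equilibrium can then compensate for the topology of all the other components, however complicated they are.

The difficulty is to fit such a flow into the strategy space, since sets of equilibria can have small codimension and might be knotted or linked. We use the geometry of two-player games to project the equilibria injectively to the boundary and to separate one component from the rest. The contractible case uses the same projection, together with a theorem on spines of contractible manifolds.

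One might suspect that the negative results come from degeneracy, or from insisting on exact equilibria. They survive the removal of either feature. For $\epsilon$-Nash equilibria they hold on open sets of games, and hence for nondegenerate games. For exact equilibria, undecidability holds on open sets of three-player games in extensive form.

## 2 Related work

Our starting point is [17], whose impossibility theorem was anticipated in [6]; see also [10]. The journal version of [17] defines convergence through a Lyapunov function that is constant on components of equilibria. Our characterization holds for both definitions. Its necessity half is essentially the argument of [17], and belongs to the classical theory of the shape of attractors [12]. Soleymani et al. [21] extend this obstruction to first-order equilibria. The new half is sufficiency.

Biggar, Papadimitriou and Piliouras [7] proposed that the obstacle to Nash convergence is the complexity of computing one step of the dynamics. Wang [24] recently constructed dynamics with polynomial-time steps in which each trajectory converges to some equilibrium. That notion is weaker than Type III and gives no convergence time that is uniform over starting points. Our lower bound concerns this time, and holds whatever the cost of a step. Unlike the theorem of Hart and Mas-Colell [13], it allows each player to know the whole game. Undecidability is known for questions about a fixed dynamics, such as the replicator [2]; our question quantifies over all dynamics.

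Sets of equilibria are known to have arbitrary topology [9, 3]; see [4] for components of bimatrix games. We need a two-player construction that controls the whole equilibrium set and is stable for constant $\epsilon$. It combines weak dominance, as in [15], with Dowker's complex of a relation [11]. The source of undecidability is a theorem of Novikov [23]. Deriving non-computable geometric bounds from such theorems is a method of Nabutovsky [18].

## 3 Preliminaries on Game Theory

Let $\Delta_m$ be the simplex of probability vectors on $m$ strategies. A *bimatrix game* $g$ is a pair $(A,B)$ of $m\times n$ matrices. Its strategy space is $X=\Delta_m\times\Delta_n$, of dimension $d=m+n-2$, with projections $\pi_1,\pi_2$. The payoffs at $(x,y)$ are $x^TAy$ and $x^TBy$. With more players, $X$ is again the product of their simplices.

The set $NE_\epsilon(g)$ consists of the profiles at which no player gains more than $\epsilon$ by deviating, and $NE(g)=NE_0(g)$. These sets are compact and semialgebraic. Distances are measured in the maximum norm.

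Write $u\equiv v$ if $u-v$ is a constant vector. We use two elementary facts about bimatrix games.

- If $(x,y)$ is an equilibrium and $x$ is completely mixed, then $Ay\equiv0$. If $y$ is completely mixed, then $B^Tx\equiv0$.
- For fixed $y$, the strategies $x$ with $(x,y)\in NE(g)$ form a polytope, and symmetrically. Hence *two equilibria that share a coordinate lie in the same component.*

## 4 Background in Conley Theory and Topology

### 4.1 Chain recurrence

A *dynamics* on a compact metric space is a semiflow, or the sequence of iterates of a continuous map. A point is *chain recurrent* if, for all $\delta,T>0$, it can be joined to itself by a chain of trajectory pieces of duration at least $T$, separated by jumps of length at most $\delta$. We use the following standard facts [8, 5].

- **(C1)** $CR(\varphi)$ is closed and invariant, and contains the limit sets of all forward and backward trajectories. Any two points of a connected subset of $CR(\varphi)$ are joined by such chains.
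- **(C2)** Let $K$ be a compact set of fixed points. A *Lyapunov function for $K$* is a continuous function $V$ that takes finitely many values on $K$ and satisfies $V(\varphi(t,z))<V(z)$ for $z\notin K$ and $t>0$. If one exists, then $CR(\varphi)=K$.

Call $K\subset X$ *realizable* if some semiflow on $X$ fixes $K$ pointwise, has a Lyapunov function for $K$, and has every trajectory converging to a point of $K$. By (C2), this semiflow and its time-one map both have chain recurrent set $K$. Realizability is invariant under homeomorphisms of the pair $(X,K)$.

**Proposition 1.** *Let $K$ be a compact, connected, semialgebraic subset of a polytope $X$. Suppose that $CR(\varphi)=K$ and, if time is discrete, that $\varphi$ fixes $K$ pointwise. Then $K$ is contractible.*

*Proof.* Each point of $\bigcap_t\varphi(t,X)$ lies on a trajectory defined for all positive and negative times. Both limit sets of this trajectory lie in $K$, so by (C1) the point is chain recurrent. Thus the intersection lies in $K$.

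Let $\rho$ retract a neighborhood of $K$ onto $K$. By compactness, this neighborhood contains $\varphi(T,X)$ for some $T$. The map $\rho\circ\varphi(T,\cdot):X\to K$ restricts on $K$ to a map homotopic to the identity. Since $X$ is contractible, so is $K$. ∎

### 4.2 Collapsing

All polyhedra are compact, and PL means piecewise linear. We write $v*Q$ for the cone over $Q$ with apex $v$. A polyhedron $P$ *collapses* to $Q$, written $P\searrow Q$, if a triangulation of $P$ can be reduced to $Q$ by repeatedly deleting a simplex together with a free face. It is *collapsible* if it collapses to a point. Facts (P1)–(P3) are standard [19].

- **(P1)** A cone collapses to any subcone, and a polytope collapses to any nonempty polytope it contains. If $P\searrow Q$, then $P\times R\searrow Q\times R$ for every polyhedron $R$, and $P\times\sigma\searrow(Q\times\sigma)\cup(P\times\partial\sigma)$ for every polytope $\sigma$.
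- **(P2)** A subpolyhedron of a PL manifold has arbitrarily small regular neighborhoods. These are PL manifolds that collapse to it, and they are balls if it is collapsible.
- **(P3)** The closed complement of a PL $k$-ball in a PL $k$-sphere is a PL ball. Any two disjoint PL $k$-balls in the sphere can be carried to any other such pair by a PL homeomorphism.
- **(P4)** A compact semialgebraic subset of a polyhedron $P$ is carried to a subpolyhedron by some homeomorphism of $P$. This follows from semialgebraic triangulation, because semialgebraically homeomorphic polyhedra are PL homeomorphic [20].
- **(P5)** Every compact contractible manifold of dimension at least five is homeomorphic to the mapping cylinder of a map from its boundary to an arc (Ancel and Guilbault [1, Theorem 2]).

### 4.3 Constructing dynamics

We build semiflows in stages, using a variant of Isbell's free deformation retractions [14]. A compact space $M$ *drains into* $Q\subset M$, written $M\leadsto Q$, if there are a semiflow $\varphi$ on $M$ fixing $Q$ pointwise and a continuous *entry time* $\tau:M\to[0,\infty)$ such that
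$$\tau^{-1}(0)=Q,\qquad \tau(\varphi(t,z))=\max(\tau(z)-t,0).$$

If $M\leadsto Q$ and $M'$ is compact with $M\cap M'\subset Q$, then $M\cup M'\leadsto Q\cup M'$, by keeping $M'$ fixed. A mapping cylinder drains into its base.

**Lemma 2.**

1. *Draining is transitive, and $P\searrow Q$ implies $P\leadsto Q$.*
2. *If $M\leadsto Q$, then every set realizable in $Q$ is realizable in $M$. In particular, $Q$ is realizable in $M$.*
3. *If $N$ drains into a point, then the cone over $N$ drains into its base $N$.*

*Proof.* Suppose $M\leadsto Q$, and let $e(z)=\varphi(\tau(z),z)$ be the entry point. Given a semiflow on $Q$, follow $\varphi$ until time $\tau(z)$ and the given semiflow afterwards. This defines a semiflow on $M$. If $V$ is an entry time or a Lyapunov function on $Q$, then $\tau+V\circ e$ is one on $M$. This proves transitivity and (2). A simplex drains along parallel lines from a free face into its other faces, which completes (1).

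For (3), let $N\leadsto\{p\}$. Write the cone as $N\times[0,\infty]$ with $N\times\{\infty\}$ identified to a point. For $h<\infty$ put $\mu=\min(\tau(z),h)$, and move $(z,h)$ along the path
$$u\mapsto(\varphi(u,z),h-u),\qquad 0\le u\le\mu,$$
at speed $1+h-\mu$. This speed is constant along each path, so the motion is a semiflow, with entry time $\mu/(1+h-\mu)$. As $\tau$ is bounded, both extend continuously to the apex, which stays fixed. Thus the cone drains into the union of $N$ and the segment over $p$. That segment drains into $p$. ∎

**Lemma 3.** *Let $S$ be a compact PL manifold of dimension at least five, possibly with boundary. Let $K\subset S$ be compact, semialgebraic and contractible. Then $v*S\leadsto K$.*

*Proof.* By (P4) we may assume that $K$ is a polyhedron. A regular neighborhood $N$ of $K$ in $S$ is a compact contractible manifold. By (P5) it drains into an arc, and hence into a point. Therefore
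$$v*S\ \searrow\ v*N\ \leadsto\ N\ \searrow\ K.\qquad ∎$$

The next lemma places no condition on the topology of the two sets.

**Lemma 4.** *Let $X$ be a polytope of dimension $d\ge2$, and let $K_0,K_1\subset\partial X$ be nonempty polyhedra. Suppose a PL $(d-1)$-ball in $\partial X$ contains $K_1$ in its interior and misses $K_0$. Then $K_0\cup K_1$ is realizable in $X$.*

*Proof.* The two sets lie in disjoint PL balls of $\partial X$. By (P3) and conical extension, we may assume that $X=[0,1]^d$ and that $K_i$ lies in the facet $h=i$, where $h$ is the last coordinate.

Choose a linear function $\lambda$ of the other coordinates with a unique maximizer $z_0$ on $K_0$ and a unique minimizer $z_1$ on $K_1$. The affine function
$$w=\lambda-(1-h)\lambda(z_0)-h\lambda(z_1)$$
vanishes on the line $\Lambda$ through $z_0$ and $z_1$. It is negative on $K_0\setminus\{z_0\}$ and positive on $K_1\setminus\{z_1\}$. Let
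$$C_i=X\cap\bigl(\Lambda+\operatorname{cone}(K_i-z_i)\bigr),$$
where $\operatorname{cone}$ denotes the generated convex cone. Off $\Lambda$, we have $w<0$ on $C_0$ and $w>0$ on $C_1$. Hence $C_0\cap C_1=[z_0,z_1]$.

Regard $X$ as a cone with apex $z_1$. Then $C_0\cup C_1$ is a subcone, so $X\searrow C_0\cup C_1$. Likewise $C_0\searrow z_1*K_0$ and, using the apex $z_0$, $C_1\searrow z_0*K_1$. Both collapses retain $[z_0,z_1]$, so
$$X\ \searrow\ Y:=(z_1*K_0)\cup(z_0*K_1).$$

The set $Y$ is the union of a compact family of segments from $K_1$ to $K_0$, which meet only at their endpoints. Move along these segments according to $\dot h=-h(1-h)$. This flow fixes $K_0\cup K_1$, all its trajectories converge to points of that set, and $h$ is a Lyapunov function. Apply Lemma 2. ∎

Let $q$ be an interior point of a polytope $X$. A compact set $K\subset X\setminus\{q\}$ is *visible from $q$* if each ray from $q$ meets it at most once. Its *shadow* is its radial projection to $\partial X$. The shadow is homeomorphic to $K$, and is a polyhedron if $K$ is.

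**Lemma 5.** *A visible set is realizable if its shadow is.*

*Proof.* Write points of $X$ as $q+u(\theta-q)$, with $\theta\in\partial X$ and $0\le u\le1$. The set is the graph $u=\sigma(\theta)$ of a continuous positive function on its shadow. Extend $\sigma$ to a continuous map $\partial X\to(0,1]$. Then $X$ drains radially into $Y=\{u\le\sigma(\theta)\}$. Rescaling the rays gives a homeomorphism $Y\to X$ that carries the set to its shadow. Apply Lemma 2. ∎

## 5 Game dynamics and the topology of equilibria

Following [17], a dynamics on $X$ is of *Type III* for $g$ if $CR(\varphi)=NE(g)$, and of *Type III$_\epsilon$* if $CR(\varphi)=NE_\epsilon(g)$. In discrete time we also require this set to be fixed pointwise, as in the global Nash convergence of [7].

**Remark.** Without this requirement, even the circle is no obstruction in discrete time. Identify the circle of equilibria with $\mathbb R/\mathbb Z$, and extend $\theta\mapsto2\operatorname{dist}(\theta,\mathbb Z)$ to a continuous map $h:X\to[0,1]$. The map $z\mapsto h(z)\bmod 1$ sends $X$ onto the circle, where it is a factor of the tent map. Its periodic points are dense in the circle, so its chain recurrent set is the circle.

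**Theorem 6 (Characterization Theorem).** *For a bimatrix game $g$, the following are equivalent.*

1. *$g$ admits Type III dynamics in continuous time.*
2. *$g$ admits Type III dynamics in discrete time.*
3. *$NE(g)$ is realizable.*
4. *$NE(g)$ is contractible or disconnected.*

We need two lemmas on the position of $K=NE(g)$ in $X$. Each also holds with the players exchanged.

**Lemma 7.** *$K$ is a polyhedron, and $\Delta_m\times\pi_2K\searrow K$. In particular, $\pi_2:K\to\pi_2K$ is a homotopy equivalence.*

*Proof.* Classify $y\in\Delta_n$ by its support and its set of pure best replies. The classes are the relative interiors of the cells of a subdivision of $\Delta_n$ into polytopes. On the relative interior of a cell $\sigma$, the section $\{x:(x,y)\in K\}$ is a fixed polytope $K_\sigma$. Passing to a face of $\sigma$ can only shrink the support and enlarge the set of best replies, so it can only enlarge the section. Thus $K=\bigcup_\sigma K_\sigma\times\sigma$, and $\pi_2K$ is the subcomplex on which $K_\sigma\neq\emptyset$.

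Take the cells of $\pi_2K$ in order of decreasing dimension. Using (P1), collapse $\Delta_m\times\sigma$ to $(K_\sigma\times\sigma)\cup(\Delta_m\times\partial\sigma)$. The pieces left over larger cells lie in $K$, so they do not obstruct this collapse. At the end only $K$ remains. ∎

**Lemma 8.** *If $\pi_2K\ne\Delta_n$, then $K$ is visible from some interior point of $X$.*

*Proof.* If $K\subset\partial X$, any interior point will do. Otherwise let $(x^*,y^*)$ be a completely mixed equilibrium, and choose $y^\circ\notin\pi_2K$. For small $\delta>0$, the point
$$q=\bigl(x^*,\ y^*-\delta(y^\circ-y^*)\bigr)$$
is interior. We have $Ay^\circ\not\equiv0$, since otherwise $(x^*,y^\circ)$ would be an equilibrium. Hence $q\notin K$.

Suppose two equilibria lie on a ray from $q$, say $(x,y)=(1-t)(x',y')+tq$ with $0<t<1$. Then $(x,y)$ is completely mixed, so $B^Tx\equiv0$ and $Ay\equiv0$. It follows that
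$$B^Tx'\equiv0,\qquad Ay'\equiv\frac{t\delta}{1-t}\,Ay^\circ .$$
Since $x'$ is a best reply to $y'$, it is a best reply to $y^\circ$. It also makes player 2 indifferent. So $(x',y^\circ)\in K$, contrary to the choice of $y^\circ$. ∎

*Proof of Theorem 6.* By (C2), (3) implies (1) and (2). By Proposition 1, each of these implies (4). It remains to derive (3) from (4).

**The contractible case.** If $\pi_2K=\Delta_n$, then $X\searrow K$ by Lemma 7. If $\pi_2K\ne\Delta_n$ and $m,n\ge4$, then $K$ is visible and $\dim\partial X\ge5$. Lemma 3, with $S=\partial X$, shows that the shadow of $K$ is realizable, and Lemma 5 applies.

By symmetry, the only case left is $n\le3$. The polyhedron $\pi_2K$ is contractible by Lemma 7. Triangulate $\Delta_n$ with $\pi_2K$ as a subcomplex, and collapse outside $\pi_2K$ for as long as possible. The result $W$ satisfies $H_*(W,\pi_2K;\mathbb Z/2)=0$.

If triangles remained outside $\pi_2K$, their sum would be a nonzero relative 2-cycle, as no free edge is available. So $W/\pi_2K$ is a tree. It has no leaf other than its base point, and is therefore a point. Thus $\Delta_n\searrow\pi_2K$, and $X\searrow\Delta_m\times\pi_2K\searrow K$.

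**The disconnected case.** Distinct components have disjoint projections, so $\pi_1K$ and $\pi_2K$ are disconnected. In particular $m,n\ge2$, and $K$ is visible from some point $q$.

*Step 1: enclosing one component in a ball.* We find a component $K_1$, a point $y_1\in\pi_2K_1$, and a collapsible polyhedron $P$ with $\pi_1K_1\subset P\subset\Delta_m$, such that
$$Z=(\pi_1K_1\times\Delta_n)\cup(P\times\{y_1\})\ \subset\ \partial X .$$

Suppose first that there are equilibria $(x,y)$ and $(x',y')$ with $x$ and $y'$ completely mixed. Then $Ay\equiv0$ and $B^Tx'\equiv0$, so $(x',y)$ is an equilibrium sharing a coordinate with each. Hence all equilibria with a completely mixed coordinate lie in one component. Let $K_1$ be any other component, take any $y_1\in\pi_2K_1$, and put $P=\Delta_m$.

Otherwise, after exchanging the players if necessary, $\pi_1K\subset\partial\Delta_m$. Take any component $K_1$ and any $y_1\in\pi_2K_1$. The set $\pi_1K_1$ is a proper closed subset of the sphere $\partial\Delta_m$. Let $P$ be this sphere with a small open simplex outside $\pi_1K_1$ removed. (For $m=2$, $P$ is a point.)

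In both cases $Z$ contains $K_1$, and $Z\searrow P\times\{y_1\}$, so $Z$ is collapsible. Every point of $Z$ shares a coordinate with a point of $K_1$, so $Z$ misses $K_0:=K\setminus K_1$. A small regular neighborhood $D$ of $Z$ in $\partial X$ is therefore a ball that misses $K_0$ and contains $K_1$ in its interior.

*Step 2: avoiding the shadow of $K_0$.* Interior equilibria satisfy $Ay\equiv0$ and $B^Tx\equiv0$. Neither condition holds identically: otherwise one player would always be indifferent, and the projection of $K$ to that player's simplex would be onto. So the interior equilibria lie in an affine subspace of dimension at most $d-2$, and their shadow is nowhere dense in $\partial X$.

Consequently the interior of $D$ contains a small $(d-1)$-ball $D'$ that misses the shadow of $K_0$. A PL isotopy of $\partial X$ supported in $D$ moves $K_1$ into the interior of $D'$. Extending it over a thin collar gives a PL homeomorphism $H$ of $X$ that fixes $K_0$.

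The set $H(K)=K_0\cup H(K_1)$ is visible from $q$. Its shadow satisfies the hypothesis of Lemma 4, with the ball $D'$. By Lemma 5, $H(K)$ is realizable, and hence so is $K$. ∎

The criterion extends to more players when the equilibria avoid two strategies. Any game can be put in this form, without changing its equilibria, by adding dominated strategies.

**Corollary 9.** *Theorem 6 holds for every finite game with $\dim X\ge6$ and at least two strictly dominated pure strategies.*

*Proof.* Only the implication from (4) to (3) needs proof. The set $K$ lies in two facets of $X$, and hence in the relative boundary of one of them, say $\Gamma$. If $K$ is contractible, apply Lemma 3 with $S=\partial X$.

If $K$ is disconnected, use (P4) to make it a polyhedron by a homeomorphism of $\partial\Gamma$. Extend this homeomorphism conically over the two balls that $\partial\Gamma$ bounds in $\partial X$, and then over $X$. The cone from the center of $\Gamma$ over one component is collapsible and misses the other components. Apply Lemma 4 to a small regular neighborhood of this cone in $\partial X$. ∎

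## 6 Undecidability, nondegenerate games and approximate equilibria

We use Novikov's theorem in the following form.

**Theorem 10 (Novikov).** *There is an algorithm that turns a Turing machine into a finite, connected, five-dimensional simplicial complex that is contractible if and only if the machine halts.*

Indeed, Novikov's construction gives a closed triangulated 5-manifold that is a sphere if the machine halts and is not simply connected otherwise [23; 16, Theorem 3.6]. One then deletes an open 5-simplex [22, Theorem 11].

### 6.1 A game for every complex

Let $\Sigma$ be a finite, connected, five-dimensional simplicial complex. Fix a vertex $v_0$, and put $F_0=\{v_0\}$. In the game $g_\Sigma$, player 1 chooses a face $F$ of $\Sigma$, possibly the empty face. Player 2 chooses a column $v$, which is either a vertex of $\Sigma$ or an extra symbol $\ast$ belonging to no face.

The payoffs are $1-a(F,v)$ and $1-b(F,v)$. The losses $a,b\in\{0,1\}$ are defined by
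$$a(F,v)=0\iff v\in F,\ \text{ or } F=F_0,\ \text{ or } (v=\ast\text{ and }F\ne\emptyset),$$
$$b(F,v)=0\iff v\in F,\ \text{ or } v=v_0,\ \text{ or } (F=\emptyset\text{ and }v\ne\ast).$$

The strategies $F_0$ and $v_0$ never lose. So the players' largest gains from deviating are $r_1=x^Tay$ and $r_2=x^Tby$. Let
$$\ell(x,y)=\sum_{F,\ v\notin F}x_Fy_v$$
be the probability that the column lies outside the face. Whenever $v\notin F$, at least one player loses. Hence
$$\max(r_1,r_2)\le\ell\le r_1+r_2 .$$

It follows that $K:=NE(g_\Sigma)=\{\ell=0\}$. This is a union of faces of $X$, and $\pi_2K$ is the geometric realization of $\Sigma$. By Lemma 7, $\pi_2:K\to\Sigma$ is a homotopy equivalence.

### 6.2 Approximate equilibria

To control neighborhoods of $K$ we use an auxiliary flow. Put
$$w_v=\min(1,4y_v),\quad w_F=1-\max_{v\notin F}w_v,\quad W_1=\sum_Fx_Fw_F,\quad W_2=\sum_vy_vw_v .$$
Let $\Phi$ be the flow on $X$ of the Lipschitz vector field
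$$\dot x_F=x_F(w_F-W_1),\qquad \dot y_v=y_v(w_v-W_2).$$

**Lemma 11.** *Along $\Phi$, wherever $\ell\le1/10$, each of the functions $r=\ell,r_1,r_2$ satisfies $\dot r\le-r/8$. If $M\subset\{\ell\le1/10\}$ is forward invariant under $\Phi$ and contains a neighborhood of $K$, then $M$ is homotopy equivalent to $\Sigma$.*

*Proof.* Write $y(F)=\sum_{v\in F}y_v$. Since $w_F\ge1-4(1-y(F))$, we have $W_1\ge1-4\ell$. Some face $F$ has $y(F)\ge1-\ell$. It has at most six vertices, and $y_vw_v\ge y_v-1/16$, so $W_2\ge5/8-\ell$.

For $v\notin F$ we have $w_F+w_v\le1$. Therefore, when $\ell\le1/10$,
$$\frac{d}{dt}(x_Fy_v)\le x_Fy_v(1-W_1-W_2)\le x_Fy_v\Bigl(5\ell-\frac58\Bigr)\le-\frac{x_Fy_v}{8}.$$
Each of $\ell,r_1,r_2$ is a sum of such products, which proves the first claim.

Choose a neighborhood $U\subset M$ that deformation retracts to $K$, with retraction $\rho$. For large $T$ we have $\Phi_T(M)\subset U$. Both $K$ and $M$ are forward invariant, so $\rho\circ\Phi_T$ is a homotopy inverse to the inclusion $K\subset M$. ∎

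**Proposition 12.** *Let $0\le\epsilon\le1/25$, and let $g'$ differ from $g_\Sigma$ by at most $\eta=\epsilon/100$ in each payoff. Then $g'$ admits Type III$_\epsilon$ dynamics if and only if $\Sigma$ is contractible. This holds in continuous and in discrete time.*

*Proof.* For $\epsilon=0$ this is Theorem 6. Let $\epsilon>0$ and $M=NE_\epsilon(g')$. The perturbation changes every gain by at most $2\eta$. So $M$ contains a neighborhood of $K$, and on $M$ we have $r_i\le\epsilon+2\eta$ and $\ell\le1/10$.

Let $E$ be the perturbation of player 1's payoffs, and let $e_F$ be the pure strategy $F$. The gain from deviating to $F$ is
$$G_F=r_1-(ay)_F+(e_F-x)^TEy .$$
The set $M$ is defined by the inequalities $G_F\le\epsilon$ and their analogues for player 2. Consider a point of $M$ at which $G_F=\epsilon$. There $r_1\ge\epsilon-2\eta$. Moreover $G_F\ge G_{F_0}$, which gives $(ay)_F\le2\eta$; in particular $F\neq\emptyset$. We show that $G_F$ has negative derivative there along two vector fields. The estimates for player 2 are symmetric.

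*Along $\Phi$.* Here $|\dot x_{F'}|\le x_{F'}$ and $|\dot y_v|\le y_v$ for all $F'$ and $v$. The derivative of $(ay)_F$ is thus at most $2\eta$ in absolute value, and that of the last term is at most $3\eta$. So
$$\dot G_F\le-(\epsilon-2\eta)/8+5\eta<0 .$$
Hence $M$ is forward invariant, and is homotopy equivalent to $\Sigma$ by Lemma 11. In particular $M$ is connected. If $\Sigma$ is not contractible, Proposition 1 excludes Type III$_\epsilon$ dynamics.

*Along the rays from the vertex $q=(e_\emptyset,e_\ast)$.* Take the velocity $(x,y)-q$. Since $a(\emptyset,\cdot)=1$, we have $\dot r_1\le2r_1-1$. Since $a(F,\ast)=0$, the derivative of $(ay)_F$ is nonnegative. The last term contributes at most $6\eta$. So
$$\dot G_F\le2(\epsilon+2\eta)-1+6\eta<0 .$$
Thus a ray from $q$ that enters $M$ stays in $M$, and beyond its entry point all the defining inequalities are strict.

Now $X=q*S$, where $S=\{x_\emptyset=0\}\cup\{y_\ast=0\}$ is a PL ball of dimension $d-1\ge5$. For $\theta\in S$, let $\sigma(\theta)$ be the least $u$ with $q+u(\theta-q)\in M$, or $1$ if there is none. This function is positive because $q\notin M$. It is lower semicontinuous because $M$ is closed, and upper semicontinuous by the strictness just proved.

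Let $Y=\{u\le\sigma(\theta)\}$, so that $X=Y\cup M$. Rescaling the rays identifies the pair $(Y,Y\cap M)$ with $(X,S\cap M)$. Also, $M$ deformation retracts along the rays to $S\cap M$. If $\Sigma$ is contractible, Lemma 3 therefore gives $Y\leadsto Y\cap M$. Hence $X\leadsto M$, and $M$ is realizable. ∎

**Theorem 13 (Undecidability Theorem).** *In continuous and in discrete time, the following hold.*

1. *It is undecidable whether a bimatrix game with payoffs in $\{0,1\}$ admits Type III dynamics.*
2. *For each fixed $\epsilon\in(0,1/25]$, it is undecidable whether a nondegenerate rational bimatrix game admits Type III$_\epsilon$ dynamics.*
3. *If ZFC is consistent, there is a bimatrix game with payoffs in $\{0,1\}$ that admits no Type III dynamics, although ZFC does not prove this.*

*Proof.* Part (1) follows from Theorem 10 and Proposition 12. Nondegenerate rational games are dense, and nondegeneracy is decidable. So a search finds such a game within $\epsilon/100$ of $g_\Sigma$, which gives (2).

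For (3), apply Theorem 10 to a machine that searches for a contradiction in ZFC. The argument above proves, within ZFC, that $g_\Sigma$ admits no Type III dynamics if and only if ZFC is consistent. Apply Gödel's second incompleteness theorem. ∎

### 6.3 The time to converge

The next theorem concerns an arbitrary map $\Psi$, which need not be continuous. One should think of $\Psi(z)$ as the profile played at a given time when play starts at $z$. The rule that produces it may depend on time and on the entire history.

**Theorem 14 (Slow Convergence Theorem).** *Let $f$ be a computable function with positive integer values, and let $0\le\epsilon\le1/25$. There are infinitely many games $g_\Sigma$ such that, with $s=m+n$, every game $g'$ within $\epsilon/100$ of $g_\Sigma$ has the following properties.*

1. *$g'$ admits Type III$_\epsilon$ dynamics.*
2. *For every map $\Psi:X\to NE_{1/25}(g')$ that fixes $NE_\epsilon(g')$ pointwise, there are $z,z'\in X$ with*
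$$\|z-z'\|\le1/f(s)\quad\text{and}\quad\|\Psi(z)-\Psi(z')\|\ge1/20 .$$
3. *Let $\varphi$ be generated by an $L$-Lipschitz map or vector field and fix $NE_\epsilon(g')$ pointwise. If $\varphi(T,X)\subset NE_{1/25}(g')$, then $LT\ge f(s)$.*

*Proof.* Part (1) holds whenever $\Sigma$ is contractible. In (3), the map $\varphi(T,\cdot)$ is $e^{LT}$-Lipschitz, so (3) follows from (2) applied to the larger function $20\cdot3^{f}$. Moreover $K\subset NE_\epsilon(g')$ and $NE_{1/25}(g')\subset\{\ell\le1/10\}$. It therefore suffices to find infinitely many contractible $\Sigma$ for which every map $\Psi:X\to\{\ell\le1/10\}$ fixing $K$ has a pair $z,z'$ as in (2).

Let $X_k$ be the $k$-th barycentric subdivision of $X$, where $k\ge1$. Call a labeling of its vertices by vertices of $\Sigma$ *good* if

- the labels on each simplex form a face of $\Sigma$, and
- each vertex $(x,y)$ in $K$ receives a label in the support of $y$.

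A good labeling defines a simplicial map $h:X_k\to\Sigma$. On each face of $X$ contained in $K$, the maps $h$ and $\pi_2$ take values in a common face of $\Sigma$. So $h|_K$ is homotopic to the homotopy equivalence $\pi_2|_K$. But $h|_K$ extends over $X$ and is thus null-homotopic. Hence *a good labeling exists only if $\Sigma$ is contractible.*

Given $\Sigma$, compute a $k$ for which the simplices of $X_k$ have diameter at most $1/f(s)$. Suppose that some $\Psi:X\to\{\ell\le1/10\}$ fixes $K$ and has no pair as in (2). Label each vertex $z$ of $X_k$ by a most probable column in $\Psi(z)$. At every point of the image of $\Psi$, some face of $\Sigma$ carries probability at least $9/10$. So the label of $z$ has probability at least $3/20$ in $\Psi(z)$.

Let $z_0,\dots,z_j$ span a simplex, and let $F$ be a face carrying probability at least $9/10$ in $\Psi(z_0)$. The label of each $z_i$ has probability greater than $3/20-1/20=1/10$ in $\Psi(z_0)$, so it belongs to $F$. This is the first condition. The second holds because $\Psi$ fixes $K$. Thus the labeling is good.

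If such a $\Psi$ existed for all but finitely many contractible $\Sigma$, we could decide contractibility by trying every labeling of $X_k$, with a finite table for the exceptions. This contradicts Theorem 10. ∎

**Remark.** Finding one equilibrium of $g_\Sigma$ is trivial, since $(F_0,v_0)$ is one. The difficulty lies entirely in the dynamics. Also, the bound in (3) is not vacuous: when $\Sigma$ is contractible and $\epsilon=0$, a PL retraction $X\to K$ is a Type III dynamics with $LT$ finite.

### 6.4 Exact equilibria in extensive form

In extensive form, a continuum of exact equilibria can survive all small perturbations of the payoffs. So can the phenomena above.

**Theorem 15.** *From $\Sigma$ one can compute a three-player game in extensive form with the following property. After any change of its terminal payoffs by at most $1/1000$, it admits Type III dynamics if and only if $\Sigma$ is contractible.*

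*Proof.* Player 0 chooses Out or In. Out ends the game, paying $1/20$ to player 0 and $0$ to the others. After In, players 1 and 2 simultaneously choose $F$ and $v$ as in Section 6.1. Then player 0 receives $1$ if $v\notin F$, player 1 receives $1$ if $F=F_0$, and player 2 receives $1$ if $v=v_0$. All other payoffs are $0$.

Perturb the payoffs by at most $\eta=1/1000$. If In has positive probability in an equilibrium, then players 1 and 2 must choose $F_0$ and $v_0$, which makes In strictly worse than Out. So the equilibrium set is $\{\mathrm{Out}\}\times M$, where
$$M=\{(x,y):\ \ell+x^TEy\le c\},$$
with $|c-1/20|\le\eta$ and all entries of $E$ at most $\eta$ in absolute value.

The set $M$ contains a neighborhood of $K$ and lies in $\{\ell\le1/10\}$. Where its defining inequality is tight, the left side has derivative at most $-(1/20-2\eta)/8+2\eta<0$ along $\Phi$. By Lemma 11, $M$ is homotopy equivalent to $\Sigma$. The equilibrium set lies in the boundary of the strategy space, so Proposition 1 and Lemma 3 give the two directions. ∎

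## 7 Conclusion

For two players, the impossibility theorem of [17] applies exactly to the games whose equilibria form a connected, non-contractible set. No algorithm recognizes these games. In the remaining games convergence is possible, but no computable bound on its speed holds for dynamics with computably bounded Lipschitz constants.

These results have limits. The dynamics in Theorem 6 are continuous, as in [17], but we do not claim that they are smooth, payoff-improving or efficiently computable. The lower bound concerns worst-case starting points and deterministic players who stay put at every equilibrium, or at every $\epsilon$-equilibrium in the approximate version.

Two cases of the characterization remain open: games with three or more players outside the scope of Corollary 9, and approximate equilibria of general games. In both, Proposition 1 shows that the same condition is necessary.

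## References

1. F. Ancel and C. Guilbault. Compact contractible $n$-manifolds have arc spines ($n\ge5$). *Pacific J. Math.* 168, 1995.
2. G. Andrade, R. Frongillo and G. Piliouras. No-regret learning in games is Turing complete. arXiv:2202.11871.
3. D. Balkenborg and D. Vermeulen. On the topology of the set of Nash equilibria. *Games Econ. Behav.* 118, 2019.
4. A. Balthasar. *Geometry and Equilibria in Bimatrix Games.* PhD thesis, London School of Economics, 2009.
5. M. Benaïm. Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités* XXXIII, 1999.
6. M. Benaïm, J. Hofbauer and S. Sorin. Perturbations of set-valued dynamical systems, with applications to game theory. *Dyn. Games Appl.* 2, 2012.
7. O. Biggar, C. Papadimitriou and G. Piliouras. On the complexity of learning Nash equilibria. arXiv:2602.16016.
8. C. Conley. *Isolated Invariant Sets and the Morse Index.* AMS, 1978.
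9. R. Datta. Universality of Nash equilibria. *Math. Oper. Res.* 28, 2003.
10. S. Demichelis and K. Ritzberger. From evolutionary to strategic stability. *J. Econ. Theory* 113, 2003.
11. C. Dowker. Homology groups of relations. *Ann. of Math.* 56, 1952.
12. B. Garay. Strong cellularity and global asymptotic stability. *Fund. Math.* 138, 1991.
13. S. Hart and A. Mas-Colell. Uncoupled dynamics do not lead to Nash equilibrium. *Amer. Econ. Rev.* 93, 2003.
14. J. Isbell. Six theorems about injective metric spaces. *Comment. Math. Helv.* 39, 1964.
15. E. Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. *Econometrica* 54, 1986.
16. G. Kuperberg. Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization. arXiv:1508.06720.
17. J. Milionis, C. Papadimitriou, G. Piliouras and K. Spendlove. Nash, Conley, and computation: impossibility and incompleteness in game dynamics. arXiv:2203.14129. Journal version: An impossibility theorem in game dynamics, *PNAS* 120(41), 2023.
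18. A. Nabutovsky. Non-recursive functions, knots "with thick ropes," and self-clenching "thick" hyperspheres. *Comm. Pure Appl. Math.* 48, 1995.
19. C. Rourke and B. Sanderson. *Introduction to Piecewise-Linear Topology.* Springer, 1972.
20. M. Shiota and M. Yokoi. Triangulations of subanalytic sets and locally subanalytic manifolds. *Trans. Amer. Math. Soc.* 286, 1984.
21. A. Soleymani, G. Farina, P. Jaillet and G. Piliouras. Homological barriers to stable learning of first-order Nash equilibria. arXiv:2611.11693.
22. M. Tancer. Recognition of collapsible complexes is NP-complete. arXiv:1211.6254.
23. I. Volodin, V. Kuznetsov and A. Fomenko. The problem of discriminating algorithmically the standard three-dimensional sphere. *Russian Math. Surveys* 29, 1974. Section 10 contains S. P. Novikov's theorem.
24. Q. Wang. Polynomial-time continuous updates for global Nash convergence in finite games. arXiv:2612.00811.
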